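\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}
\renewcommand{\setminus}{\smallsetminus}

\title[Immersions of $3$-manifolds into $5$-space]
{A direct proof of the geometric formulae\\
for immersions of $3$-manifolds into $5$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saeki, Sz\H{u}cs and Takase classified the immersions with trivial
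normal bundle of a closed oriented $3$-manifold into $\R^5$ by a
cohomology class and an integer, and gave two formulae for the integer
in terms of singular Seifert surfaces. We prove their theorem directly.
The integer is defined by the Hirzebruch defect of a stable framing.
The first formula comes from comparing two sections of a plane bundle,
and the second from computing one intersection number in two ways.
The corresponding formulae for the $3$-sphere and for closed
$4$-manifolds are not used; they come out as special cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

An immersion of a closed oriented $3$-manifold into $\R^5$ with trivial
normal bundle bounds generic maps of $4$-manifolds, both into $\R^5$ and
into a half space $\R^6_+$. Saeki, Sz\H{u}cs and Takase \cite{sst} proved
that the Wu invariant, together with either of two counts performed on
such a ``singular Seifert surface'', determines the immersion up to
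regular homotopy (Theorem~\ref{thm:main} below). Our proof of this
theorem rests on one observation: {\it both counts compute the same
relative Pontryagin number, and this can be seen on the given Seifert
surface itself.}

\smallskip
\noindent{\it History.}\ \par
Wu \cite{wu} enumerated the regular homotopy classes by homotopy theory.
For the sphere, Hughes and Melvin \cite{h-m} computed the Smale invariant
of an embedding from the signature of a Seifert surface, and Ekholm and
Sz\H{u}cs \cite{e-s} found the two formulae for immersions.

The proof in \cite{sst} is a reduction to the sphere. It starts from Wu's
enumeration, realises every Wu invariant by an embedding, and analyses
connected sums with immersed spheres. It then applies the two formulae of
\cite{e-s}, their counterparts for closed $4$-manifolds
\cite{szucs,e-s}, and the behaviour of Ekholm's linking invariant under
regular homotopy \cite{ekholm}. Juh\'asz \cite{juhasz} later treated
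arbitrary normal bundles. Recently Tanabe \cite{tanabe} has interpreted
the cusp formula as a relative Thom polynomial, that is, as a relative
Pontryagin class plus a correction term. He takes the result of
\cite{sst} as input, and lists the vanishing of this correction term as
unknown (Case (vii) of his introduction).

\smallskip
\noindent{\it The present proof needs none of these results. It has
three steps.}
\begin{enumerate}
\item[i)]
In Section~\ref{sect:framing} we define the integer invariant by a
relative Pontryagin number and obtain the classification. This adapts
the treatment of framings by Kirby and Melvin \cite{k-m}.
\item[ii)]
In Section~\ref{sect:cusp} we show that the number of cusps is minus
this Pontryagin number, with no correction term. The idea of passing
through the cokernel bundle is taken from \cite{e-s}, where it is traced
to an exercise of Gromov \cite[p.~65]{gromov}. For spherical boundaries
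the relative formula is noted in \cite{e-s}.
\item[iii)]
In Section~\ref{sect:triple} we show that the count for a map into
$\R^6_+$ equals the number of cusps of its projection to $\R^5$. For
immersions of closed manifolds, the relation between triple points and
cusps of the projection is due to Sz\H{u}cs \cite{szucs}, and Lippner
\cite{lippner} gave a geometric proof. We allow singular points and
boundary, and use a small translation, as in the classical arguments for
multiple point formulae (cf.\ \cite{herbert}).
\end{enumerate}
Section~\ref{sect:cor} records some consequences.

Manifolds and maps are smooth. Throughout, $M$ is a closed connected
oriented $3$-manifold with a fixed trivialisation of $TM$, and $W$ is a
compact oriented $4$-manifold with $\partial W=M$ and signature
$\sigma(W)$. We write $\Imm[M,\R^5]_0$ for the set of regular homotopy
classes of immersions with trivial normal bundle, and put
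\[
\Gamma_2(M)=\{C\in H^2(M;\Z)\mid 2C=0\},\qquad
\alpha(M)=\dim_{\Z_2}\bigl(\operatorname{Tors}H_1(M;\Z)\otimes\Z_2\bigr).
\]
The half space $\R^6_+=\R^5\times[0,\infty)$ is oriented so that its
oriented boundary is $\R^5$. The number $\eps>0$ is always sufficiently
small.

\section{Singular Seifert surfaces and the theorem\\
of Saeki-Sz\H{u}cs-Takase}\label{sect:statement}

In this section we define the terms of the theorem, with their signs.
Let $F:M\looparrowright\R^5$ be an immersion with trivial normal bundle,
and $\nu=(n_1,n_2)$ a positive orthonormal normal framing.

\begin{definition}
The differential of $F$ gives a map from $M$ to the Stiefel manifold
$V_{5,3}=SO(5)/SO(2)$. The {\it Wu invariant\/} $c(F)\in H^2(M;\Z)$ is
the pullback of a generator of $H^2(V_{5,3};\Z)\approx\Z$.
\end{definition}

Let $f:W\to\R^5$ be a generic extension of $F$, nonsingular near $M$.
We use only the following consequences of genericity. The rank of $df$
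is at least $3$, so that in suitable local coordinates
\begin{equation}\label{eq:f}
f(x,y)=(y,u(x,y)),\qquad x\in\R,\quad y\in\R^3,\quad u\in\R^2;
\end{equation}
and $0$ is a regular value of $u_x$ and of $(u_x,u_{xx})$. Thus the
singular set $Z=\{u_x=0\}$ is a closed surface, possibly nonorientable.

\begin{definition}
A {\it cusp\/} of $f$ is a zero of $(u_x,u_{xx})$, and its sign is the
local degree of this map from $W$ to $\R^2\oplus\R^2$. The sum of the
signs is $\#\Sigma^{1,1}(f)$. (A coordinate-free description is given in
the proof of Proposition~\ref{prop:a}.)
\end{definition}

Now let $g:W\to\R^6_+$ be a generic (that is, stable) extension of $F$,
nonsingular near $M$, with $g^{-1}(\R^5)=M$. It is transverse to $\R^5$,
and $F$ is self-transverse. The singular set $\Sigma$ of $g$ is a closed
$1$-manifold, along which $g$ has the normal form
\begin{equation}\label{eq:g}
(x,y)\longmapsto(a,b_1,b_2,y)=(x^2,xy_1,xy_2,y),\qquad y=(y_1,y_2,y_3).
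\end{equation}
Each singular value has only one preimage, and off $\Sigma$ the map is a
self-transverse immersion, with oriented normal planes
$N_p=\R^6/dg(T_pW)$.

The unordered pairs $\{p_1,p_2\}$ of distinct points with
$g(p_1)=g(p_2)$ form a surface $D$ immersed in $\R^6_+$. We compactify it
by $g(\Sigma)$ and orient it by its normal space $N_{p_1}\oplus N_{p_2}$.
As all dimensions here are even, the order of summands and of
intersection products never matters. We orient $\Sigma$ and the double
curve $\delta\subset\R^5$ of $F$ by
\begin{equation}\label{eq:dD}
\partial D=g(\Sigma)-\delta .
\end{equation}
For a $1$-cycle $\gamma$ in $\R^6_+\setminus g(W)$, let $\lk(\gamma)$ be
the intersection number $B\cdot g$, where $B$ is any $2$-chain in
$\R^6_+$ with $\partial B=\gamma$.

\begin{definition}
Let $t(g)$ be the number of triple points of $g$, each counted with the
sign of the isomorphism $\R^6\to N_{p_1}\oplus N_{p_2}\oplus N_{p_3}$.
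Let $o$ be the outward normal field of $g(\Sigma)$ in $D$, and let $w$ be
the field along $\delta$ with value $n_1(p_1)+n_1(p_2)$ at
$F(p_1)=F(p_2)$. Put
\[
l(g)=\lk(g(\Sigma)+\eps o),\qquad L_\nu(F)=\lk(\delta+\eps w).
\]
\end{definition}

The last number is a linking number with $F(M)$ in $\R^5$, and depends
only on $F$ and $\nu$. Reversing the orientation of $\delta$ changes its
sign, and both conventions are in use (see the discussion of Theorem~2.16
in \cite{g-p}). Ours gives the formula as it is printed in \cite{sst}.

\begin{theorem}[Theorems 5.6, 5.8 and Remark 5.11 in the arXiv version of
\cite{sst}]\label{thm:main}
There is a map $i:\Imm[M,\R^5]_0\to\Z$ such that
\[
(c,i):\Imm[M,\R^5]_0\longrightarrow\Gamma_2(M)\times\Z
\]
is a bijection and, for all choices of $W$, $f$, $g$ and $\nu$ as above,
\begin{align}
i(F)&=\frac32\bigl(\sigma(W)-\alpha(M)\bigr)
      +\frac12\#\Sigma^{1,1}(f),\tag{a}\\
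i(F)&=\frac32\bigl(\sigma(W)-\alpha(M)\bigr)
      +\frac12\bigl(3t(g)-3l(g)+L_\nu(F)\bigr).\tag{b}
\end{align}
\end{theorem}

\section{Immersions and stable framings --- the classification}
\label{sect:framing}

In this section we define $i$ and prove that $(c,i)$ is bijective.

Let $E$ be an oriented $5$-plane bundle over a compact oriented
$4$-manifold $X$, and $\varphi$ a trivialisation of $E$ over
$\partial X$. Then $E$ descends to $X/\partial X$, and we denote the
resulting Pontryagin number by $p_1(E,\varphi)$. We use the following
classical facts.
\begin{enumerate}
\item[(F1)] The differential gives a bijection from the regular homotopy
classes of immersions $M\looparrowright\R^5$ to $[M,V_{5,3}]$
\cite{hirsch}.
\item[(F2)] We have $p_1[X]=3\sigma(X)$ for closed $X$, and $\sigma$ is
additive under gluing along boundaries (see \cite{kirby}).
\item[(F3)] If $\varphi$ extends over the complement of a ball in $X$,
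with obstruction $k\in\pi_3(SO(5))\approx\Z$ on the ball, then
$p_1(E,\varphi)=\pm2k$, with a universal sign \cite[Lemma~2]{m-k}.
\item[(F4)] Every spin structure on $M$ extends over some $W$ (see
\cite{kirby}). By surgery, $W$ can be taken $1$-connected.
\end{enumerate}

A {\it stable framing\/} is a positive trivialisation $\varphi$ of
$TM\oplus\R^2$. Since $TM$ is trivialised, we regard it, up to homotopy,
as a map $M\to SO(5)$; such maps can be multiplied pointwise. The pair
$(F,\nu)$ gives the stable framing $\varphi_{F,\nu}=(dF,n_1,n_2)$.
Identify $(TW\oplus\R)|_M$ with $TM\oplus\R^2$ by the inward normal, and
define the {\it Hirzebruch defect}
\[
H(\varphi)=p_1(TW\oplus\R,\varphi)-3\sigma(W).
\]
It does not depend on $W$: the values for $W$ and $W'$ differ by
$p_1[X]-3\sigma(X)=0$, where $X=W\cup-W'$.

Let $\psi_k:M\to SO(5)$ be equal to the identity matrix outside a
$3$-disk and represent $k\in\pi_3(SO(5))$ on that disk.

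\begin{lemma}\label{lem:H}
If $\psi:M\to SO(2)$, then $H(\varphi\psi)=H(\varphi)$. For a suitable
generator of $\pi_3(SO(5))$, we have $H(\varphi\psi_k)=H(\varphi)-2k$.
\end{lemma}

\begin{proof}
For any $\psi:M\to SO(5)$, attach to $W$ a collar with the framings
$\varphi$ and $\varphi\psi$ at its two ends. This shows that
$H(\varphi\psi)-H(\varphi)$ is the Pontryagin number of the bundle over
$M\times S^1$ obtained by gluing the ends of $M\times[0,1]\times\R^5$ by
$\psi$. In the first case the bundle is pulled back from the $2$-torus
$SO(2)\times S^1$, so the number is zero. In the second it is trivial
outside a ball, with obstruction $\pm k$, and (F3) applies.
\end{proof}

The next lemma is known; see \cite[Theorem~2.6]{k-m}, and
\cite[Lemma~5.2]{sst} for the linear algebra.

\begin{lemma}\label{lem:parity}
We have $H(\varphi)\equiv\alpha(M)\pmod 2$.
\end{lemma}

\begin{proof}
Take $W$ as in (F4) for the spin structure given by $\varphi$. As
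$Spin(5)$ is $2$-connected, $\varphi$ extends over $W$ minus a ball, so
$H(\varphi)\equiv\sigma(W)$ by (F3). Let $r$ and $r_2$ be the ranks of
the intersection matrix of $W$ over $\Q$ and over $\Z_2$. This matrix
presents $H_1(M;\Z)$, so $r-r_2=\alpha(M)$. It is alternating modulo $2$
because $W$ is spin, so $r_2$ is even. Hence
$\sigma(W)\equiv r\equiv\alpha(M)$.
\end{proof}

\begin{definition}
Put $i(F)=-\frac12\bigl(H(\varphi_{F,\nu})+3\alpha(M)\bigr)$, that is,
\begin{equation}\label{eq:i}
i(F)=\frac32\bigl(\sigma(W)-\alpha(M)\bigr)
     -\frac12\,p_1(TW\oplus\R,\varphi_{F,\nu}).
\end{equation}
\end{definition}

By the two lemmas, $i(F)$ is an integer independent of $\nu$. It is a
regular homotopy invariant, since $\nu$ can be carried along a regular
homotopy.

\begin{proposition}\label{prop:class}
The map $(c,i)$ is a bijection from $\Imm[M,\R^5]_0$ onto
$\Gamma_2(M)\times\Z$.
\end{proposition}

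\begin{proof}
Let $\omega$ generate $H^1(SO(5);\Z_2)$, and put
$s(\varphi)=\varphi^*\omega$. This is the homomorphism induced by
$\varphi$ on $\pi_1$, so $s(\varphi\psi)=s(\varphi)+s(\psi)$. Let $\beta$
be the integral Bockstein homomorphism. The nonzero element of
$H^2(SO(5);\Z)\approx\Z_2$ is $\beta\omega$, and by the Gysin sequence it
is the pullback of the generator of $H^2(V_{5,3};\Z)$. Hence, as observed
in \cite{sst},
\[
c(F)=\beta s(\varphi_{F,\nu}).
\]
On $H^1(M;\Z_2)$ the map $\beta$ has image $\Gamma_2(M)$. Its kernel
consists of the reductions of classes in $H^1(M;\Z)=[M,SO(2)]$, that is,
of the classes $s(\psi)$ with $\psi:M\to SO(2)$.

Suppose that $F$ and $F'$ have the same invariants, and let $\varphi$ and
$\varphi'$ be their stable framings. After rotating one normal framing we
have $s(\varphi)=s(\varphi')$. Then $\varphi^{-1}\varphi'$ lifts to the
$2$-connected group $Spin(5)$, so it is homotopic to some $\psi_k$. By
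Lemma~\ref{lem:H}, $k=i(F')-i(F)=0$. Thus $\varphi$ and $\varphi'$ are
homotopic, and $F$ and $F'$ are regularly homotopic by (F1).

Conversely, by (F1) and homotopy lifting for $SO(5)\to V_{5,3}$, every
stable framing is homotopic to some $\varphi_{F,\nu}$. Every class in
$H^1(M;\Z_2)$ is induced by a map $M\to\R P^3=SO(3)\subset SO(5)$, so $c$
takes every value in $\Gamma_2(M)$. Multiplication by $\psi_k$ preserves
$c$ and adds $k$ to $i$.
\end{proof}

\section{The formula with cusps}\label{sect:cusp}

In this section we prove (a). We begin with the classical description of
$p_1$ by a degeneracy locus, and include the argument in order to fix
the sign.

Let $A:E\to\R^5$ be a generic bundle homomorphism over $X$, invertible
over $\partial X$. It has finitely many points of corank $2$, and none of
higher corank. The normal space to the matrices of corank $2$ is
$\Hom(K,Q)$, where $K$ is the kernel and $Q$ the cokernel. A basis of $K$
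identifies it with $Q\oplus Q$. The resulting orientation is independent
of the bases of $K$ and $Q$, since both have dimension $2$. So each point
of corank $2$ has a sign.

\begin{lemma}\label{lem:corank}
The algebraic number of points of corank $2$ is
$-p_1(E,A|_{\partial X})$.
\end{lemma}

\begin{proof}
The matrices of corank $2$ form an invariantly cooriented submanifold of
codimension $4$, and the rest of its closure has codimension $9$. They
therefore define a characteristic class of degree $4$, and our number is
its value on the bundle over $X/\partial X$. Since
$H^4(BSO(5);\Q)=\Q p_1$, it suffices to check one example. Take
$E=\Lambda\oplus\R^3$, with $\Lambda$ the Hopf bundle over
$\mathbf{C}P^2$, and $A=A_0\oplus\mathrm{id}$. We must count the zeros of
$A_0:\Lambda\to\R^2$. The rows of $A_0$ are two sections of $\Lambda^*$,
so if the entries are ordered by rows, the count is
$c_1(\Lambda)^2=p_1(E)=1$. Our convention orders them by columns, which
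differs by one transposition.
\end{proof}

\begin{proposition}\label{prop:a}
We have $\#\Sigma^{1,1}(f)=-p_1(TW\oplus\R,\varphi_{F,\nu})$.
\end{proposition}

\begin{proof}
Consider the plane bundle $Q=\R^5/\im df$ over the singular surface $Z$.
The derivative of $u_x$ identifies the normal bundle of $Z$ with $Q$.
This identification depends only on the kernel vector $\partial_x$, and
rescaling that vector multiplies it by a nonzero scalar, which preserves
orientations of planes. So $TZ\oplus Q$ inherits an orientation from
$TW$, and $Q$ has an integer Euler number $\chi(Q)$. It counts the zeros
of any generic section $\zeta$, each with the local degree of
$(u_x,\zeta)$. We apply this to two sections.

The first is the second derivative of $f$ along a unit kernel vector,
taken modulo $\im df$. It does not depend on the sign of the vector, and
locally it is a positive multiple of $u_{xx}$. Hence
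$\chi(Q)=\#\Sigma^{1,1}(f)$.

For the second, choose a generic map $v:W\to\R^5$ such that
$A=(df,v):TW\oplus\R\to\R^5$ is a positive isomorphism over $M$. Then
$A|_M$ is homotopic to $\varphi_{F,\nu}$ for some $\nu$, and by
Lemma~\ref{lem:H} it does not matter which. Let $\bar v$ be the section
of $Q$ given by $v$. Near $Z$, row and column operations reduce $A$ to
the direct sum of a $3\times3$ identity matrix and a $2\times2$ matrix
with columns $u_x$ and (an extension of) $\bar v$. So the points of
corank $2$ are the zeros of $\bar v$, with the same signs. By
Lemma~\ref{lem:corank}, $\chi(Q)=-p_1(TW\oplus\R,\varphi_{F,\nu})$.
\end{proof}

Together with \eqref{eq:i}, this proves (a).

\section{The formula with triple points}\label{sect:triple}

In this section we deduce (b) from (a). Write $g=(f,h)$ with
$f:W\to\R^5$, and let $e=(0,\dots,0,1)$ be the vertical vector. Its class
$\bar e$ is a section of the normal bundle $N$ over $W\setminus\Sigma$.
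The singular set $Z$ of $f$ is the union of $\Sigma$ and the zero set of
$\bar e$. We shall translate the $2$-chain $D-g(Z)$ by $\eps e$ and
intersect it with $g$.

First we put $g$ in a convenient position. For $p\in M$ we identify $N_p$
with the normal plane of $F$, which has the basis $n_1,n_2$.

\begin{lemma}\label{lem:position}
Without changing $F$, $t(g)$ or $l(g)$, we may assume the following.
\begin{itemize}
\item[(1)] Along $M$, the $n_1$-coordinate of $\bar e$ is positive. In
particular, $f$ is nonsingular near $M$.
\item[(2)] The map $f$ has the generic properties listed with
\eqref{eq:f}, and no cusp of $f$ is a singular or multiple point of $g$.
The surface $g(Z\setminus\Sigma)$ meets the other sheets of $g$
transversely and avoids the triple points.
\end{itemize}
\end{lemma}

\begin{proof}
At a double point of $F$ the two normal planes meet only in $0$, so
\begin{equation}\label{eq:w}
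\langle w,n_1(p_j)\rangle=1+\langle n_1(p_1),n_1(p_2)\rangle>0,
\qquad j=1,2.
\end{equation}
A partition of unity therefore gives a compactly supported vector field
$\eta$ on $\R^5$ with $\langle\eta(F(p)),n_1(p)\rangle>0$ for all
$p\in M$. For large $R$, the class of $e+R\eta$ in $N|_M$ has positive
$n_1$-coordinate. If $\Phi$ is the flow of $\eta$, the diffeomorphism
$(\xi,h)\mapsto(\Phi_{-Rh}(\xi),h)$ of $\R^6_+$ fixes $\R^5$ and takes
$e+R\eta$ to $e$ there. Composing $g$ with it gives (1). By multijet
transversality, a small perturbation away from $M$ gives (2). It does not
change $t(g)$ or $l(g)$, because $g$ is stable.
\end{proof}

\begin{lemma}\label{lem:vertical}
We have $L_\nu(F)=\lk(\delta+\eps e)$ and $l(g)=\lk(g(\Sigma)+\eps e)$.
\end{lemma}

\begin{proof}
It suffices to see that the curves stay off $g(W)$ when the shifting
field moves linearly from $w$, respectively $o$, to $e$. Along $\delta$,
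the intermediate vectors are tangent to neither sheet, by \eqref{eq:w}
and Lemma~\ref{lem:position}~(1).

Along $g(\Sigma)$, use the coordinates \eqref{eq:g}. The image of $g$
satisfies $a\ge0$ and $|b|^2=a(y_1^2+y_2^2)$, so $b=O(\eps^{3/2})$ at its
points within $O(\eps)$ of $g(\Sigma)$. Hence small shifts along any
compact family of vectors, each having $b\ne0$ or $a<0$, miss the image.
The vector $o$ has $b=0$ and $a<0$, so we need only show that $e$ has
$b\neq0$. The $4$-space of vectors with $b=0$ is $\im dg+\R g_{xx}$. It
projects onto $\im df+\R f_{xx}$, which is also $4$-dimensional, since
$f$ has rank $3$ and no cusp at this point. So it does not contain $e$.
\end{proof}

Near a point of $Z\setminus\Sigma$ we may take $x=h$ in \eqref{eq:f}. The
corresponding sheet of $g$ is then the zero set of
\begin{equation}\label{eq:U}
U(y,u',x)=u'-u(x,y)\in\R^2,
\end{equation}
where we orient $\R^2$ so that $dU:N\to\R^2$ is positive. Thus
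$\bar e=dU(e)=-u_x$ vanishes transversely, and we orient
$Z\setminus\Sigma$ as its zero set. This makes $Z$ a $2$-chain whose
boundary is supported on $\Sigma$. Let $\Delta$ be the double point
surface of $g$ in $W$, oriented as the preimage of the other sheet. It
covers $D$ twice, preserving orientation, so by \eqref{eq:dD} we have
$\partial\Delta=2\Sigma$ away from $M$.

We shall use two rules for translating a piece of oriented surface $B$
near a nonsingular sheet $\{U=0\}$ of $g$, where $U$ is any local
defining submersion.
\begin{itemize}
\item[(R1)] A transverse intersection of $B$ with the sheet persists for
$B+\eps e$, with the same sign.
\item[(R2)] If $B$ lies in the sheet, then $U(q+\eps e)/\eps\to\bar e(q)$
on $B$ in the $C^1$ sense. So $B+\eps e$ meets the sheet only near
$g(Z)$, and each transverse intersection of $B$ with $g(Z)$ inside the
sheet contributes one point, with the same sign.
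\end{itemize}

\begin{lemma}\label{lem:dZ}
We have $\partial Z=-2\Sigma$.
\end{lemma}

\begin{proof}
Let $\Theta\subset W\setminus\Sigma$ be a small meridian $2$-sphere of a
component of $\Sigma$, transverse to $\Delta$ and $Z$. The cycle
$g(\Theta)+\eps e$ bounds in $\R^6_+$, so (R1) and (R2) give
\[
0=(g(\Theta)+\eps e)\cdot g=\Theta\cdot\Delta+\Theta\cdot Z.
\]
Up to sign, the right hand side is the coefficient of that component in
$\partial(\Delta+Z)$.
\end{proof}

\begin{proposition}\label{prop:b}
We have $\#\Sigma^{1,1}(f)=3t(g)-3l(g)+L_\nu(F)$.
\end{proposition}

\begin{proof}
Put $S=D-g(Z)$. By \eqref{eq:dD} and Lemma~\ref{lem:dZ}, we have
$\partial S=3g(\Sigma)-\delta$. Hence, by Lemma~\ref{lem:vertical},
\begin{equation}\label{eq:global}
(S+\eps e)\cdot g=3l(g)-L_\nu(F).
\end{equation}
We now count the same intersections locally.

There are none near $g(\Sigma)$. Indeed, near a point of $\Sigma$ we have
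$u_{xx}\ne0$ in \eqref{eq:f}, so one component of $u$ is strictly convex
or concave in $x$. In this neighbourhood a fibre of $f$ therefore has at
most two points, and only one if it meets $Z$. So the vertical line
through a nearby point of $D$ or $g(Z)$ contains no other nearby point of
$g(W)$. This also shows that $Z\setminus\Sigma$ and $\Delta$ are disjoint
near $\Sigma$. They thus meet in finitely many points; let $m$ be their
intersection number.

Away from $g(\Sigma)$, we compare each piece of $S$ with each sheet of
$g$ that it touches. There are four cases.
\begin{itemize}
\item[(1)] {\it $D$ and a third sheet.} Three branches of $D$ pass
through each triple point, and each meets the remaining sheet with the
sign of the triple point. By (R1) the contribution is $3t(g)$.
\item[(2)] {\it $D$ and one of its own two sheets.} By (R2) the
contribution is $m$.
\item[(3)] {\it $-g(Z)$ and another sheet.} By (R1) the contribution is
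$-m$.
\item[(4)] {\it $-g(Z)$ and its own sheet.} For $(x,y)\in Z$, formula
\eqref{eq:U} gives
\[
U(g(x,y)+\eps e)=u(x,y)-u(x+\eps,y)
=-\tfrac12\eps^2\bigl(u_{xx}(x,y)+O(\eps)\bigr).
\]
On $Z$, oriented by $u_x$, the zeros of $u_{xx}$ are the cusps, with
their signs. Multiplication by $-1$ preserves the orientation of $\R^2$.
So the contribution is $-\#\Sigma^{1,1}(f)$.
\end{itemize}
The total is $3t(g)-\#\Sigma^{1,1}(f)$. Comparison with \eqref{eq:global}
gives the result.
\end{proof}

Since $f$ extends $F$, formula (a) applies to it, and
Proposition~\ref{prop:b} turns (a) into (b). With
Proposition~\ref{prop:class}, this completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Embeddings, spheres and closed $4$-manifolds}\label{sect:cor}

We close with some known statements which now follow. An embedded Seifert
surface has no cusps, so (a) gives the application to embeddings made in
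\cite{sst}.

\begin{corollary}
The regular homotopy class of an embedding $M\hookrightarrow\R^5$
determines, and is determined by, its Wu invariant and the signature of a
Seifert surface. If $H^2(M;\Z)$ has no $2$-torsion, the signature alone
suffices.\qed
\end{corollary}

Comparing (a) with (b) gives two further statements of \cite{sst}.

\begin{corollary}
The number $L_\nu(F)$ is independent of $\nu$, and is congruent to
$\#\Sigma^{1,1}(f)$ modulo $3$.\qed
\end{corollary}

\begin{remark}
For $M=S^3$, the invariant $i$ vanishes on the standard embedding by (a).
By Lemma~\ref{lem:H} it is therefore the Smale invariant in
$\pi_3(V_{5,3})\approx\pi_3(SO(5))\approx\Z$, and we recover the formulae
of \cite{e-s} in this dimension. The proofs of
Propositions~\ref{prop:a} and~\ref{prop:b} also apply when $W$ is closed.
They then give $\#\Sigma^{1,1}(f)=-3\sigma(W)$ and
$l(g)-t(g)=\sigma(W)$, the identities of \cite{szucs} and \cite{e-s} used
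in the original proof.
\end{remark}

\end{document}
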